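# Frequency Doubling and Chaos in the Complex van der Pol Model with Broken Inversion Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

López-Ruiz proposed the oscillator $\ddot z-\epsilon(1-|z|^2)\dot z+z+\beta z^2=0$ as a model of second-harmonic generation, on the basis of numerical integration and a formal expansion. Here a frequency-doubling orbit is proved to exist for every friction when the coupling is weak, and for every coupling when the effective friction is weak or strong. For weak coupling, the motions confined to any given ball are classified, except at finitely many values of $\epsilon$. For strong friction, the dynamics is reduced to an explicit one-dimensional map. The orbit is then stable exactly above a critical coupling, which tends to the algebraic number $0.458\ldots$, while an oscillation without frequency doubling is stable for $\beta\le0.44$. A topological horseshoe is obtained for $0.49\le\beta<1/2$ and all large $\epsilon$.

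**PACS numbers:** 05.45.-a, 02.30.Hq, 42.65.Ky

## 1 Introduction

A self-excited oscillator fixes its own amplitude by balancing gain against loss. When two such oscillators interact, the symmetries of the coupling restrict their joint motion, but usually leave several candidates. Vortex shedding is an example: López-Ruiz and Pomeau [1] described the competition between two kinds of vortex street by a van der Pol equation for a complex amplitude. López-Ruiz [2] later introduced the model

$$\ddot z-\epsilon(1-|z|^2)\dot z+z+\beta z^2=0,\qquad z=x_1+ix_2, \tag{1}$$

whose last term breaks the inversion symmetry. He found numerically a cycle on which $x_1$ oscillates twice as fast as $x_2$, and a small parameter region with quasiperiodic or chaotic motion. He explained the doubling by symmetry, assuming that the stable cycle is unique, and gave a formal series for it. We know of no later work that proves the existence or stability of this cycle, or the presence of chaos.

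This work supplies such proofs, and shows that the numerical picture does not extend to all parameter values. First, the symmetric models are recalled and their recurrent motions determined. Second, the theorem on (1) is stated and proved for weak coupling, weak friction and strong friction, in that order. The last section lists what remains open.

## 2 The Symmetric Models: symmetries and dynamics

Let $\epsilon>0$. The real van der Pol equation has a unique limit cycle $r(t)$, of period $T_0$, which attracts all nonzero solutions [3]. It satisfies $r(t+T_0/2)=-r(t)$. With $a=\epsilon(1-r^2)$, its multiplier is $\chi=\exp\int_0^{T_0}a\,dt<1$.

The complex extension, equation (1) with $\beta=0$, has three symmetries:

(i) *time translation*;

(ii) *phase rotation*, $z\to e^{i\phi}z$;

(iii) *conjugation*, $\kappa:z\to\bar z$.

Besides the origin, it has the torus $\mathcal T$ of solutions $e^{i\phi}r(t)$ and the circular orbits $\mathcal C_\pm:z=e^{\pm it}$. These solutions are discussed in [1,2], and the same isotropic equation appears in nonequilibrium $O(N)$ models [4].

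We need a global description. A compact invariant set is *chain transitive* if any two of its points can be joined inside it by long orbit segments with arbitrarily small jumps. We use three standard facts [5].

- Limit sets of bounded orbits are chain transitive, and so are their Hausdorff limits along a convergent sequence of flows.
- A chain transitive set that meets an attractor or a repeller is contained in it.
- If a continuous function on such a set is strictly monotone along orbits outside a compact invariant set on which it is constant, then the whole set lies in that invariant set.

**Lemma 1.** *For $\beta=0$, the origin is a repeller, $\mathcal T$ is a normally hyperbolic attractor, and $\mathcal C_\pm$ are hyperbolic and unstable. Every chain transitive set lies in one of these four sets.*

*Proof.* At the origin the exponents solve $\sigma^2-\epsilon\sigma+1=0$. Along $r$, the linearized equation splits into

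$$\mathcal L_1u=\ddot u-\tfrac{d}{dt}(au)+u=0,\qquad \mathcal L_2v=\ddot v-a\dot v+v=0 .$$

Since $\mathcal L_1\dot r=\mathcal L_2r=0$, Liouville's formula shows that each equation has the half-period multipliers $-1$ and $-\sqrt\chi$. This proves the claim on $\mathcal T$.

Now write $a=\epsilon(1-\rho)$, with $\rho=|z|^2$, along any solution. The angular momentum $L=\operatorname{Im}(\bar z\dot z)$ obeys $\dot L=aL$. Linearizing the equations for $|z|$ and $L$ at $\mathcal C_\pm$ gives $\sigma^3+4\sigma+4\epsilon=0$. This has one negative root and two roots with positive real part.

A point with $L=0$ moves on a line according to the real equation, so it is the origin or it tends to $\mathcal T$. On any other chain transitive set, $L$ therefore has a fixed sign. Using $\ddot\rho=2|\dot z|^2+a\dot\rho-2\rho$, we find

$$\frac{d}{dt}\,\frac{2|\dot z|^2+2\rho-a\dot\rho}{L}=\frac{\epsilon\dot\rho^2}{L}.$$

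The quotient is strictly monotone unless $\rho$ is constant. In that case $|\dot z|^2=\rho$, and the identity $\frac{d}{dt}(|\dot z|^2+\rho)=2a|\dot z|^2$ forces $\rho=1$. The orbit is then $\mathcal C_\pm$. ∎

## 3 The Model with Broken Inversion Symmetry

Equation (1) retains time translation and conjugation. It is also invariant under $(z,\beta)\to(-z,-\beta)$, so we take $\beta>0$. A cycle of minimal period $T$ that is invariant under conjugation is of one of two kinds:

(i) a *real orbit*, with $x_2\equiv0$;

(ii) a *second-harmonic (SH) orbit*, with $x_2\not\equiv0$ and $z(t+T/2)=\bar z(t)$.

The symmetry argument of [2] considers only the second kind. On an SH orbit, $x_1$ has minimal period exactly $T/2$. Indeed, the real part of (1) expresses $(\beta-\epsilon\dot x_1)x_2^2$ through $x_1$ alone. By analyticity, any period of $x_1$ is then a period or an antiperiod of $x_2$.

We call a cycle *stable* if its nontrivial multipliers lie inside the unit circle, and *unstable* if one lies outside. Define the effective friction

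$$\nu=\epsilon/\max(1,\sqrt\beta).$$

**Theorem.**

**(a) Weak coupling.** *For every $\epsilon>0$ and all small $\beta$, equation (1) has an SH orbit near $ir(t)$ and a real orbit near $r(t)$, both analytic in $\beta$. Their stability is governed by the analytic function $K(\epsilon)$ defined in (3), which satisfies*

$$K=\tfrac49\epsilon+O(\epsilon^2)\quad(\epsilon\to0),\qquad T_0K\to-\tfrac98\quad(\epsilon\to\infty).$$

*In particular, $K$ has finitely many zeros. Suppose that $K(\epsilon)\neq0$, and fix a closed ball in phase space with $\mathcal T$ and $\mathcal C_\pm$ in its interior. For all small $\beta>0$, this ball contains exactly four cycles, and every nonzero solution that stays in it tends to one of them. Exactly one of the four is stable: the SH orbit if $K>0$, and the real orbit if $K<0$.*

**(b) Weak friction.** *There are constants $\nu_0,\beta_\infty>0$ such that an SH orbit exists for every $\beta>0$ whenever $\nu\le\nu_0$. This orbit is unstable if $\beta\ge\beta_\infty$.*

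**(c) Strong friction.** *There is a constant $\nu_1$ such that an SH orbit exists for every $\beta>0$ whenever $\nu\ge\nu_1$. In this region it is unstable for $\beta<\beta_c(\epsilon)$ and stable for $\beta>\beta_c(\epsilon)$. As $\epsilon\to\infty$, $\beta_c(\epsilon)$ tends to $\beta_*=0.458\ldots$, given by*

$$\beta_*^2=\frac{2p_*(2+2p_*-3p_*^2)}{5-4p_*-3p_*^2},$$

*where $p_*=0.1906\ldots$ is the smallest positive root of $q(p)=9p^3-3p^2-5p+1$. In the same region, a stable real orbit exists for $0<\beta\le0.44$.*

**(d) Chaos.** *For each $\beta\in[0.49,1/2)$ and all sufficiently large $\epsilon$, the second iterate of a Poincaré map of (1) has a compact invariant set semiconjugate to the full shift on three symbols. Every periodic symbol sequence is realized by a cycle.*

### 3.1 Weak coupling

SH orbits are non-real fixed points of a half-return map followed by $\kappa$. At the orbit $ir(t)$, this map has the multipliers $\sqrt\chi$, $-1$ and $-\sqrt\chi$. None equals $1$, so the implicit function theorem gives an SH orbit analytic in $\beta$. Thus the expansion in $\beta$ converges, once time is measured in units of the perturbed period. The real orbit persists because $r$ is hyperbolic in the invariant plane $x_2=\dot x_2=0$.

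The torus $\mathcal T$ also persists, and depends smoothly on $\beta$ to any finite order [6]. In the spirit of [1], we compute the drift of the phase on it. Put

$$z=e^{i\phi}\big[r(s)+\beta(u_1+iv_1)+\beta^2(u_2+iv_2)\big],\qquad \dot s=1+\beta^2\Omega(\phi),\quad \dot\phi=\beta^2\Phi(\phi),$$

where $u_j,v_j$ are periodic functions of $(s,\phi)$.

The first order gives $u_1=P\cos\phi$ and $v_1=Q\sin\phi$, where $P,Q$ are the unique $T_0/2$-periodic solutions of $\mathcal L_1P=\mathcal L_2Q=-r^2$. The imaginary part of the second order is

$$\mathcal L_2v_2+\Phi\,(2\dot r-ar)+r(P+Q+\epsilon P\dot Q)\sin2\phi=0. \tag{2}$$

Let $\psi\neq0$ be a periodic solution of the adjoint equation $\ddot\psi+\frac{d}{dt}(a\psi)+\psi=0$. Equation (2) has a periodic solution exactly when $\Phi=K\sin2\phi$, with

$$K(\epsilon)=-\frac{\int_0^{T_0}\psi\,r\,(P+Q+\epsilon P\dot Q)\,dt}{\int_0^{T_0}\psi\,(2\dot r-ar)\,dt}. \tag{3}$$

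The denominator is nonzero. Otherwise, since $\mathcal L_2(tr)=2\dot r-ar$, the multiplier $1$ of $\mathcal L_2$ would be double. In the same way, the real part of the second order determines $\Omega$ and $u_2$. All terms of (3) are analytic in $\epsilon$.

The invariance equation is now solved up to $O(\beta^3)$. By normal hyperbolicity, the return map on the true torus is

$$\phi\mapsto\phi+\beta^2T_0K\sin2\phi+O(\beta^3) \tag{4}$$

in the $C^1$ sense. The phases $\phi$ and $\phi+\pi$ describe the same orbit. If $K\ne0$, the torus therefore carries exactly two cycles, the real one and the SH one. For any value of $K$, their multipliers along the torus are

$$1+2T_0K\beta^2+O(\beta^3)\ \ \text{(real)},\qquad 1-2T_0K\beta^2+O(\beta^3)\ \ \text{(SH)}. \tag{5}$$

Consider limit sets of orbits that stay in the given ball. As $\beta\to0$, their Hausdorff limits are chain transitive for $\beta=0$. By Lemma 1, each such limit set is, for small $\beta$, close to the origin, to $\mathcal C_\pm$ or to $\mathcal T$. By hyperbolicity it lies in the continuation of that set. Together with (4) and (5), this gives the classification in (a).

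It remains to evaluate $K$. The function $\psi$ can be expanded at $\epsilon=0$, because the two multipliers separate at first order. In the phase $s=(1-\epsilon^2/16+\dots)t$, and up to $O(\epsilon^2)$, substitution gives

$$r=2\cos s-\tfrac\epsilon4\sin3s,\qquad a/\epsilon=-1-2\cos2s+\tfrac\epsilon2(\sin2s+\sin4s),$$

$$P=-2+\tfrac23\cos2s+\epsilon\big(\tfrac{37}{18}\sin2s-\tfrac{19}{90}\sin4s\big),$$

$$Q=-2+\tfrac23\cos2s-\epsilon\big(\tfrac{11}{18}\sin2s+\tfrac{11}{90}\sin4s\big),$$

$$\psi=\sin s+\epsilon\big(c_0\cos s-\tfrac38\cos3s\big).$$

At order $\epsilon^2$, the coefficient of $\sin s$ in the adjoint equation is $\frac18-\frac58+2c_0$, so $c_0=\frac14$. Hence

$$\psi r=\sin2s+\tfrac\epsilon4(1-\cos2s-\cos4s),$$

$$P+Q+\epsilon P\dot Q=-4+\tfrac43\cos2s+\epsilon\big(\tfrac{37}9\sin2s+\text{const}\cdot\sin4s\big).$$

To leading order, the two integrands in (3) have the means $\epsilon(\frac{37}{18}-\frac76)=\frac89\epsilon$ and $-2$. Thus $K=\frac49\epsilon+O(\epsilon^2)$. The limit $\epsilon\to\infty$ is obtained in Section 3.4.

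### 3.2 Weak friction

After a rescaling of time, (1) becomes

$$\ddot z-\nu(1-|z|^2)\dot z+F(z)=0,\qquad F(z)=\frac{z+\beta z^2}{\max(1,\beta)}. \tag{6}$$

The family $F$ extends to the compact interval $\beta\in[0,\infty]$. It is smooth in $\beta$ on $[0,1]$ and in $1/\beta$ on $[1,\infty]$, and parameter derivatives will be taken in these variables. For $\beta>0$, write $F=\lambda z(z+h)$, with $\lambda=\min(1,\beta)$ and $h=1/\beta$. The complex energy $E=\dot z^2/2+\int_0^zF$ obeys $\dot E=\nu(1-|z|^2)\dot z^2$.

**The frictionless orbits.** Closed complex orbits of real energy are familiar in complex classical mechanics [7]. The ones we need are those of a pendulum. For $c>3h/2$, put

$$z=-c+Re^{i\vartheta},\qquad R^2=3c(c-h).$$

The imaginary and real parts of (6) with $\nu=0$ become the compatible equations

$$\ddot\vartheta+\tfrac23\lambda R\sin\vartheta=0,\qquad \dot\vartheta^2=\lambda\big(\tfrac43R\cos\vartheta+h-2c\big).$$

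The amplitude $\vartheta_0$ of the swing satisfies $\cos^2\vartheta_0=\frac34+\frac{9h^2}{16R^2}$. It is nondecreasing in $c$ and at most $\pi/6$. These are SH orbits, with real energy $E=\lambda c^2(h/2-c/3)$ and $dE/dc<0$.

Let $\Pi$ be the half-return map to $\{x_2=0\}$ followed by $\kappa$. At $\nu=0$, the linearized half-period flow followed by $\kappa$ sends the variation $\dot z$ to itself and $i\dot z$ to $-i\dot z$. These two variations span $\ker dE$, and $E$ is sent to $\bar E$. So $D\Pi$ has the eigenvalues $1,-1,-1$.

Take $\operatorname{Re}E$ as one coordinate on the section. The fixed-point equations for the other two are solved by the implicit function theorem. The remaining equation, divided by $\nu$, is

$$\mathcal M(E)+O(\nu)=0,\qquad \mathcal M=\int_0^{T/2}(1-|z|^2)\operatorname{Re}\dot z^2\,dt .$$

A simple zero of $\mathcal M$ therefore gives an SH orbit for small $\nu$ and nearby $\beta$. One eigenvalue of $D\Pi$ at this orbit is $1+\nu\mathcal M'(E)+O(\nu^2)$.

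**The zero of $\mathcal M$.** We have $\operatorname{Re}\dot z^2=-R^2\dot\vartheta^2\cos2\vartheta$ and $\cos2\vartheta\ge1/2$. Hence $\mathcal M$ is a positive multiple of $B-1$, where $B$ is a weighted mean of $|z|^2$. Set $\sin^2(\vartheta/2)=ku^2$, with $0\le u\le1$ and $k=\sin^2(\vartheta_0/2)\le(2-\sqrt3)/4$. Then

$$|z|^2=(R-c)^2+4Rcku^2,\qquad B=(R-c)^2+4Rc\,k\langle u^2\rangle .$$

Here $\langle\cdot\rangle$ is the mean with weight $\sqrt{1-u^2}\,W(ku^2)$, where $W(y)=(1-8y+8y^2)/\sqrt{1-y}$. For $0\le y\le k$,

$$\omega(y)=\frac{yW'(y)}{W(y)}=-\frac{8y(1-2y)}{1-8y+8y^2}+\frac{y}{2(1-y)}\in(-0.93,0].$$

Consequently, with $\omega=\omega(ku^2)$,

$$\frac{d}{dk}\big(k\langle u^2\rangle\big)=\langle u^2\rangle+\langle u^2\omega\rangle-\langle u^2\rangle\langle\omega\rangle>0 .$$

Also $R-c>0$ and $d(R-c)/dc=2\cos\vartheta_0-1>0$. Thus $dB/dc>0$, and $B$ runs from $0$ to $\infty$. So $\mathcal M$ has exactly one zero, and it is simple.

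At $\beta=0$ the same argument applies to the orbits $z=ic\sin t$, for which $\mathcal M=-\frac\pi2c^2(1-c^2/4)$. Compactness of $[0,\infty]$ now gives a uniform $\nu_0$.

**Instability.** By Liouville's formula, the product of the other two eigenvalues of $D\Pi$ is

$$1+\nu\big[T(1-\langle|z|^2\rangle_t)-\mathcal M'(E)\big]+O(\nu^2), \tag{7}$$

where $\langle\cdot\rangle_t$ is the time average.

Let $\beta=\infty$. The virial identity gives $\langle\dot z^2\rangle_t=\frac65E$, and $B$ is proportional to $|E|^{2/3}$. Hence $\mathcal M=\frac35TE(1-B)$, and $\mathcal M'=-\frac25T$ at the zero. The bracket in (7) is then $T(\frac75-\langle|z|^2\rangle_t)$.

Here $|z|^2$ is proportional to $2+\sqrt3u^2$. The time weight is $[(1-u^2)(1-ku^2)]^{-1/2}$, so $\langle u^2\rangle_t\le\frac12(1-k)^{-1/2}<0.52$. Since $\frac12\le W\le1$, we also have $\langle u^2\rangle\ge\frac18$. As $B=1$,

$$\langle|z|^2\rangle_t=\frac{2+\sqrt3\langle u^2\rangle_t}{2+\sqrt3\langle u^2\rangle}<1.31<\tfrac75 .$$

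The product (7) thus exceeds $1$ for large $\beta$ and small $\nu>0$. This proves (b).

### 3.3 Strong friction: the limiting map

A further rescaling of time turns (6) into

$$\dot z=w,\qquad \dot w=(1-|z|^2)w-\mu F(z),\qquad \mu=\nu^{-2}. \tag{8}$$

Reductions of relaxation oscillations to one-dimensional maps are known for simple folds [8,9], and Chiba [10] treats folds of Bogdanov–Takens type. In (8), two normal eigenvalues vanish together on the whole circle $|z|=1$, so we give a direct argument. We use the section $\Sigma=\{|z|=1,\ \operatorname{Re}(\bar zw)>0\}$. The limiting motion has three stages.

(i) *Landing.* For $\mu=0$, the point $z$ moves on a straight line, and its speed changes with arc length at the rate $1-|z|^2$. Starting from $\zeta\in\Sigma$, it stops at a point $z_L$ with $|z_L|>1$, which depends smoothly on $\zeta$.

(ii) *Slow drift.* The point then follows the direction $-F$. The inverted point $1/\bar z$ moves outward along a ray issuing from $-\beta$, or along a horizontal line if $\beta=\infty$. Suppose that $z_L\notin(-\infty,-1/\beta]$. Then $z$ reaches the unit circle transversally at the point $e^{i\theta}$ determined by

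$$\arg(e^{i\theta}+\beta)=\arg(z_L+\beta|z_L|^2),\qquad \operatorname{Re}(F/z)>0. \tag{9}$$

We write $\theta=\Lambda(\zeta)$.

(iii) *Jump.* The point leaves $e^{i\theta}$ with zero speed in the direction $-F$. With $\delta=\arg(F/z)$, it travels along $e^{i\theta}(1-\sigma e^{i\delta})$ with speed $\sigma^2\cos\delta-\sigma^3/3$. At $\sigma=2\cos\delta$ it crosses $\Sigma$, at a point that we call $J(\theta)$. It lands at

$$z_L=e^{i\theta}(1-3e^{i\delta}\cos\delta). \tag{10}$$

**Proposition 2.** *Fix $n$ and a compact set of pairs $(\zeta,\beta)$ in the domain of $\Lambda$. For small $\mu$, the first return map $\Pi_\mu$ of (8) to $\Sigma$ is defined on this set. As $\mu\to0$, it converges there to $J\circ\Lambda$ in $C^n$, jointly in $\zeta$ and $\beta$.*

*Proof.* Fix a small $d>0$ and take $\mu<\mu_0(d)$. The constants in $O(\cdot)$ below are independent of $d$ and $\mu$.

*Step 1: up to $|z|=1+d$.* The manifold $w=0$ is normally attracting for $|z|>1$. By Fenichel's theorems [6], its compact parts persist as a slow manifold with a stable foliation. Both are smooth to any finite order in the point, the parameters and $\mu$. On the slow manifold, $w/\mu$ tends to $F/(1-|z|^2)$.

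The base point of the fibre through $\zeta$ tends to $z_L$. The orbit reaches $|z|=1+d$ after a time of order $1/\mu$. Its deviation from the base orbit is then exponentially small, together with its derivatives. So on arrival, in $C^n$, the angle of $z$ is $\Lambda+O(d)$ and $w/\mu$ is arbitrarily close to $F/(1-|z|^2)$.

*Step 2: crossing the circle.* Write

$$z=(1-\xi)e^{i\theta},\qquad w=-ve^{i\gamma}F/|F|,\qquad v=e^\ell .$$

Put $g=2\xi-\xi^2$ and $C=\cos(\gamma+\arg(F/z))$, so that $\dot\xi=vC$. With $\xi\in[-d,d]$ as the independent variable, (8) becomes

$$\theta_\xi=U,\qquad \gamma_\xi=-\Gamma\sin\gamma+V,\qquad \ell_\xi=\Gamma(\cos\gamma-Y), \tag{11}$$

$$\Gamma=\frac{\mu|F|}{v^2C},\qquad Y=-\frac{gv}{\mu|F|}.$$

Here $U$ and $V$ are smooth functions of $(\xi,\theta,\gamma,\beta)$ alone. Both $C$ and $|F|$ are bounded below while $\xi$, $\gamma$ and $\theta-\Lambda$ are small. At $\xi=-d$, Step 1 gives $Y$ close to $1$ and $\gamma=O(d)$ in $C^n$. It also gives bounded derivatives of $\ell$ of orders $1$ to $n$, because $g$ is constant there.

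Since $\Gamma>0$, (11) gives $\gamma=O(d)$ and $\theta-\Lambda=O(d)$ throughout. The speed obeys

$$v_\xi=\big(g+\mu|F|\cos\gamma/v\big)/C .$$

So $v$ cannot vanish, and $v(d)\ge\int_0^dg\,d\xi\ge d^2/2$. If $\mu\le d^3$, then $v_\xi=O(d)$ whenever $v\ge d^2$. Hence $v=O(d^2)$.

Next, $Y\le5/4$ throughout. For $\xi\ge0$ we have $Y\le0$. For $\xi<0$, at a point where $Y=5/4$ we have $\ell_\xi<0$, and so

$$(\log Y)_\xi=g_\xi/g+\ell_\xi-(\log|F|)_\xi\le-1/d+O(1)<0 .$$

For small $d$ it follows that

$$2\cos\gamma-Y\ge(1+|Y|)/4. \tag{12}$$

Let $\partial$ be a derivative of order between $1$ and $n$ with respect to $(\zeta,\beta)$, taken at fixed $\xi$. We show by induction on the order that

$$\partial(\theta-\Lambda)=O(d),\qquad \partial\gamma=O(d),\qquad \partial\ell=O(1).$$

Up to smooth positive factors, $\Gamma$ is $\mu e^{-2\ell}$ and $\Gamma Y$ is $-ge^{-\ell}$. Their partial derivatives in $(\theta,\gamma,\ell,\beta)$ are therefore $O(\Gamma)$ and $O(\Gamma|Y|)$, respectively. Set $S=1+\sup(|\partial\theta|+|\partial\gamma|)$ and $S'=\sup|\partial\ell|$. Differentiating (11), and using the bounds for lower orders, gives

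$$(\partial\theta)_\xi=O(S),$$

$$(\partial\ell)_\xi=-\Gamma(2\cos\gamma-Y)\,\partial\ell+\Gamma(1+|Y|)\,O(S),$$

$$(\partial\gamma)_\xi=-\Gamma\cos\gamma\,\partial\gamma+\Gamma d\,O(S+S')+O(S).$$

By (12), the second equation gives $S'=O(S)$. The first and third then give $\partial(\theta-\Lambda)=O(dS)$ and $\partial\gamma=O(dS)$. For small $d$ this implies $S=O(1)$, which closes the induction.

Thus, at $\xi=d$, the data $(\xi,\theta,\gamma,v)$ are within $O(d)$ of $(0,\Lambda,0,0)$ in $C^n$.

*Step 3: the jump.* Since $v(d)\ge d^2/2$, for fixed $d$ the remaining passage to $\Sigma$ is a regular perturbation of the passage with $\mu=0$. The latter is found by intersecting a line with the unit circle and integrating $1-|z|^2$ along it. It is a smooth function of $(\xi,\theta,\gamma,v)$ near $(0,\theta,0,0)$, where it equals $J(\theta)$. Therefore

$$\limsup_{\mu\to0}\|\Pi_\mu-J\circ\Lambda\|_{C^n}=O(d),$$

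and $d$ is arbitrary. ∎

### 3.4 Strong friction: the stability threshold

The limiting dynamics is given by the map $f=\Lambda\circ J$. Put

$$p=\beta\cos\theta,\qquad b=\beta^2,\qquad N=1+2p+b,\qquad n_0=2+7p+6p^2 .$$

In (10) we have $e^{i\delta}\cos\delta=(1+p)(1+\beta e^{i\theta})/N$ and $|z_L|^2=1+3(1+p)^2/N$. Hence $\beta N(z_L+\beta|z_L|^2)=A+i\beta D\sin\theta$, where

$$A=b^2+(7+12p+3p^2)b-pn_0,\qquad D=b-n_0 .$$

By (9), the map is

$$\arg\big(e^{if(\theta)}+\beta\big)=\arg(A+i\beta D\sin\theta)=:\alpha(\theta). \tag{13}$$

**Existence of the SH orbit.** We seek $\theta\in(0,\pi/2)$ with $f(\theta)=-\theta$. By (13), this means that $D<0$ and

$$\Psi(p,b):=A+(p+b)D=2b^2+(5+6p-3p^2)b-2pn_0=0 .$$

For $p>0$, the quadratic $\Psi(p,\cdot)$ has one positive root $b$ and one negative root $b_-$. The identities

$$\Psi(p,p^2)=-p(1+p)^2(4+p),\qquad \Psi(p,n_0)=9n_0(1+p)^2$$

show that $p^2<b<n_0$. Thus $p<\beta$ and $D<0$.

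Conversely, for $b>0$, Descartes' rule shows that $\Psi(\cdot,b)$ has exactly one positive root, with $\Psi_p<0$ there. So $p$ is a smooth increasing function of $b$, and each $\beta>0$ gives one solution $\theta_\beta$. It tends to $\pi/2$ as $\beta\to0$ and to $\arccos\sqrt{2/3}$ as $\beta\to\infty$.

**Its multiplier.** Let $m=-f'(\theta_\beta)$, and use the coordinate $X(\theta)=(p+b)/\sqrt{b-p^2}$. Equation (13) reads

$$X(-f(\theta))=X(\theta)\Big[1-\frac{\Psi}{(p+b)D}\Big].$$

Since $d\log X/dp=b(1+p)/[(p+b)(b-p^2)]$, we get

$$m=1-\frac{(b-p^2)\Psi_p}{b(1+p)D}<1 .$$

The endpoint values are $m=-1$ at $\beta=0$ and $m=1/3$ at $\beta=\infty$.

Put $n_1=5-4p-3p^2$, $n_2=2+2p-3p^2$ and $G=n_1b-2pn_2$. The polynomial identity

$$2b(1+p)D-(b-p^2)\Psi_p=2(1+p)G+(4p-2)\Psi$$

gives $m+1=2G/(bD)$. Since $D<0$, we have $m>-1$ exactly when $G<0$. There are two cases.

If $n_1\le0$, then $b>p^2$ gives $G\le-p(3p^3-2p^2-p+4)<0$.

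If $n_1>0$, then $p<0.8$ and $b_1=2pn_2/n_1>0$. Expansion gives

$$n_1^2\,\Psi(p,b_1)=-18p^2(1+p)^2q(p).$$

Comparing this with $\Psi(p,b_1)=2(b_1-b)(b_1-b_-)$, we obtain

$$G=\frac{9p^2(1+p)^2q(p)}{n_1(b_1-b_-)} .$$

The signs of $q$ at $-1,0,0.8,1$ show that $p_*$ is its only root in $(0,0.8)$, and that this root is simple.

Therefore $m<-1$ for $0<\beta<\beta_*$, and $|m|<1$ for $\beta_*<\beta\le\infty$. The crossing at $\beta_*$ is transversal. As $p\to0$ we have $b\sim4p/5$, $b_-\to-5/2$ and $D\to-2$, so

$$m=-1-\tfrac98\beta^2+o(\beta^2). \tag{14}$$

**Passage to $\mu>0$.** The point $J(\theta_\beta)$ is fixed by $\kappa\circ J\circ\Lambda$, with eigenvalues $0,0,m$. On the compact interval $[0,\infty]$, $m$ stays away from $1$. By Proposition 2 and the implicit function theorem, $\kappa\circ\Pi_\mu$ has a locally unique fixed point nearby, for all $\beta$ and all $\mu$ below a uniform bound. This is the SH orbit of (c).

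On a neighbourhood of $[0,\beta_*]$, the eigenvalue $m_\mu$ close to $m$ is simple and converges to $m$ in $C^2$ as a function of $\beta$. There $\mu=\epsilon^{-2}$ does not depend on $\beta$. Outside this neighbourhood, all eigenvalues lie inside the unit circle.

At $\beta=0$, local uniqueness and the symmetry $z\to-\bar z$ identify the orbit with $ir(t)$. Then (5) gives $m_\mu^2=1-2T_0K\beta^2+O(\beta^3)$. In particular, $m_\mu+1$ vanishes to second order at $\beta=0$. It follows that $(m_\mu+1)/\beta^2$ converges uniformly to $(m+1)/\beta^2$, and in $C^1$ near $\beta_*$. Hence it has exactly one zero $\beta_c(\epsilon)$, which tends to $\beta_*$.

Comparison with (14) also gives $T_0K\to-9/8$, which completes the proof of (a).

**The real orbit.** For $\beta<1/2$, the map $f$ has the cycle $0\to\pi\to0$. From (13),

$$f'(0)=\frac{(1-\beta)(2+5\beta)}{(1+\beta)(2-4\beta)},$$

and $f'(\pi)$ is the same expression with $\beta$ replaced by $-\beta$. The multiplier of the cycle is thus

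$$\frac{4-25\beta^2}{4-16\beta^2}.$$

It lies in $(-1,1)$ exactly when $0<\beta<\sqrt{8/41}=0.4417\ldots$.

On the real points of $\Sigma$ near $J(0)$, the map $\Pi_\mu^2$ is a contraction, which gives a real orbit. Its stability for $0<\beta\le0.44$ follows from Proposition 2. Near $\beta=0$ we use (5) and divide by $\beta^2$, as above. This proves (c).

### 3.5 Chaos

Let $0.49\le\beta<1/2$, so that $0.24<b<0.25$. Since $|z_L|\le2<1/\beta$, the map $f$ is continuous on the whole circle. By (13),

$$f=\alpha+\arcsin(\beta\sin\alpha),$$

which is an increasing function of $\alpha$.

Put $\theta_0=0.075$. Let $\pi<\theta^-<\theta^+<3\pi/2$ be the angles with $p=-0.45$ and $p=-0.31$. On $[\pi,\theta^+]$ we have $A>0$, so there we take $|\alpha|<\pi/2$ and $f(\pi)=0$. Direct substitution gives the following bounds.

| angle | $D$ | $\beta\sin\theta$ | $A$ | $\tan\alpha$ |
|---|---|---|---|---|
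| $\theta^-$ | $>0.175$ | $<-0.193$ | $<0.644$ | $<-0.052$ |
| $\theta^+$ | $<-0.156$ | $<-0.379$ | $<1.081$ | $>0.054$ |

Since $|f|\ge1.49|\sin\alpha|$, it follows that

$$f(\theta^-)<-\theta_0,\qquad f(\theta^+)>\theta_0. \tag{15}$$

On $(0,\theta_0]$ we have $D<0$, so $\alpha\in(\pi,2\pi)$, starting from $\alpha(0)=\pi$. At $\theta=0$,

$$A=-2\beta(1+\beta)^2(1-2\beta)\ge-0.045 .$$

Between $0$ and $\theta_0$ we have $\partial_pA<-9$, and $p$ decreases by more than $0.00137$. Hence $A>-0.033$ at $\theta_0$. There also $\beta D\sin\theta_0<-0.24$, so $\cot\alpha(\theta_0)<0.14$. On the other hand,

$$\cot\arg(e^{i\theta^+}+\beta)=\frac{0.31-b}{\sqrt{b-0.0961}}>0.15 .$$

Therefore $f(\theta_0)>\theta^+$.

Let $\theta_2\in(0,\theta_0)$ be the first angle at which $f=\theta^+$, and choose $\theta_1\in(0,\theta_2)$ with $f(\theta_1)=\theta^-$. The second iterate $f^2$ is continuous and odd on $[-\theta_2,\theta_2]$. By (15), $f^2(\theta_1)<-\theta_0$ and $f^2(\theta_2)>\theta_0$.

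Shortening $[-\theta_2,-\theta_1]$, $[-\theta_1,\theta_1]$ and $[\theta_1,\theta_2]$ slightly gives three disjoint closed intervals $I_j\subset(-\theta_0,\theta_0)$. The endpoints of each are sent by $f^2$ to opposite sides of $[-\theta_0,\theta_0]$.

We transfer this to (8) by the usual covering argument [11]. The curve $J$ is embedded, because $\theta$ is recovered as the point where the line through $z$ with direction $w$ enters the disc. Choose coordinates $(\theta,y)$ on $\Sigma$ near this curve, with $y\in\mathbb R^2$ and $J(\theta)=(\theta,0)$. Let $\mathcal N_j=I_j\times[-\eta,\eta]^2$.

Take first $\eta$ and then $\mu$ small. By Proposition 2, $\Pi_\mu^2=(H,Z)$ satisfies $|Z|<\eta$ on each $\mathcal N_j$. Moreover, $H$ sends the two end faces of each box to opposite sides of $[-\theta_0,\theta_0]$.

Given a periodic word $(j_i)$, consider the equations

$$H(\theta_i,y_i)-\theta_{i+1}=0,\qquad y_{i+1}-Z(\theta_i,y_i)=0$$

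on the product of the boxes $\mathcal N_{j_i}$ over one period. Each scalar equation has opposite signs on its own pair of opposite faces. The Poincaré–Miranda theorem then provides a solution, which is a periodic orbit with the given itinerary.

By compactness, every bi-infinite itinerary is realized. The itinerary map on the maximal invariant set of $\bigcup\mathcal N_j$ is the required semiconjugacy. This proves (d). ∎

## 4 Conclusions

The second-harmonic orbit of (1) exists for all friction at weak coupling, and for all coupling at weak or strong effective friction. When both $\epsilon$ and $\beta$ are small, with $\beta$ small in terms of $\epsilon$, it is the only stable cycle in any given ball. This establishes the picture proposed in [2] in that regime.

Breaking the inversion symmetry does not by itself select frequency doubling. The function $K$ changes sign, and at strong friction the second-harmonic orbit is stable only above a threshold close to $0.458$. For each fixed $\epsilon$, the orbit of part (b) is unstable at sufficiently large $\beta$. Chaotic invariant sets occur for arbitrarily large $\epsilon$, and they coexist with a stable second-harmonic orbit.

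Several questions remain open. The constants $\nu_0$ and $\nu_1$ are not explicit, and between them existence is proved only for small $\beta$. The stability of the weak-friction orbit at intermediate $\beta$ has not been determined, nor has the number of zeros of $K$. Finally, the horseshoe is not shown to be attracting, so the chaotic attractor reported in [2] at $\epsilon=1$ is still a numerical observation.
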